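\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}

\title[Asymptotic stability for the fZK equation]{A Rotational Virial Identity and Asymptotic Stability Results for the Fractional Zakharov--Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the solitary waves of the fractional Zakharov--Kuznetsov equation in $\R^n$, $n=2,3$, are asymptotically stable in the energy space throughout the $L^2$-subcritical range $\frac n2<\alpha<2$. Well-ordered sums of any number of these waves are shown to be orbitally and asymptotically stable. The convergence is strong outside a slowly advancing cone whose aperture is arbitrarily close to that of the radiation cone.

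The proof combines the monotonicity formula of M\'endez and Ria\~no with a virial identity built from the generator of rotations. This identity rules out nonzero imaginary eigenvalues of the linearized flow. We use neither a well-posedness assumption nor a numerical computation.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the \emph{fractional Zakharov--Kuznetsov (fZK)} equation
\begin{equation}\label{fZK}
\p_tu-\p_1D^\alpha u+\tfrac12\p_1(u^2)=0,\qquad x=(x_1,x')\in\R\times\R^{n-1},\quad n\ge2,\quad \alpha\in[1,2),
\end{equation}
where $\p_j=\p_{x_j}$ and $D^\alpha=|\nabla_x|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. This family joins the Shrira equation ($\alpha=1$, $n=2$) to the \emph{Zakharov--Kuznetsov (ZK)} equation ($\alpha=2$). Smooth solutions conserve the \emph{mass} and the \emph{energy},
\[
M[u]=\int u^2\dd x,\qquad E[u]=\frac12\int|D^{\frac\alpha2}u|^2\dd x-\frac16\int u^3\dd x .
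\]
Schippa \cite{Sch} proved local well-posedness in $H^s(\R^n)$ for $s>\frac{n+3}2-\alpha$. This gives global well-posedness in the energy space $H^{\frac\alpha2}$ when $n=2$ and $\alpha>\frac53$.

For $\alpha>\frac n3$ and $c>0$, the equation has the \emph{solitary waves} $Q_c(x-cte_1)$. Here $Q_c(x)=cQ(c^{1/\alpha}x)$, and $Q$ is the positive radial ground state of
\[
D^\alpha Q+Q-\tfrac12Q^2=0,
\]
see \cite{FLS}. Since $M[Q_c]=c^{2-n/\alpha}M[Q]$, the $L^2$-subcritical range is
\begin{equation}\label{range}
n\in\{2,3\},\qquad \tfrac n2<\alpha<2 .
\end{equation}
Ria\~no and Roudenko \cite{RR} showed that in this range $Q_c$ is orbitally stable during the lifespan of smooth solutions, and that it is unstable for $\alpha<\frac n2$. M\'endez and Ria\~no \cite{MR} proved conditional instability in the critical case $n=2$, $\alpha=1$.

Our goal is to prove \emph{asymptotic stability} in the range \eqref{range}: a solution that starts near a solitary wave converges to one, away from the radiation. As far as we know, this was open for every $\alpha<2$ when $n\geq2$. Martel and Merle \cite{MM} proved the corresponding result for generalized KdV equations, and Martel, Merle and Tsai \cite{MMT} extended it to sums of solitons. For the Benjamin--Ono equation, whose soliton is explicit, see \cite{KM,BKV}. For ZK it is due to C\^ote, Mu\~noz, Pilod and Simpson \cite{CMPS} when $n=2$, to Farah, Holmer, Roudenko and Yang \cite{FHRY} when $n=3$, and to Pilod and Valet \cite{PV} for sums.

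The method of \cite{MM} needs two ingredients. The first is the almost monotonicity of the mass in moving half-spaces. For \eqref{fZK} this comes from the main idea of \cite{MR}: if $\varphi$ is a primitive of $\jb{\cdot}^{-2\gamma}$ evaluated at $\sigma\cdot x$, with $\sigma$ in a cone around $e_1$, then
\begin{equation}\label{MRformula}
\int \varphi\, u\,\p_1D^\alpha u\dd x\le-C_1\int\big|D^{\frac\alpha2}\big(u\sqrt{\p_1\varphi}\big)\big|^2\dd x+C_2\int u^2\p_1\varphi\dd x .
\end{equation}
The second is a Liouville property for the linearized flow $\p_tw=\p_1Lw$, where
\[
L=D^\alpha+1-Q .
\]
This is the main obstacle. Already for $\alpha=2$, the proofs in \cite{CMPS,FHRY} depend on spectral conditions that are checked numerically; see also \cite{HR}. For \eqref{fZK} one faces a continuum of nonlocal operators with non-explicit, slowly decaying potentials.

We get around this by using that $L$ commutes with rotations, although the flow does not. Set
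\begin{equation}\label{OmegaW}
\Omega=x_1\p_2-x_2\p_1,\qquad W=-\frac{x\cdot\nabla Q}{|x|^2}\ge0 .
\end{equation}
Martel's dual variable $v=Lw$ \cite{Ma} solves $\p_tv=L\p_1v$, and we show that
\begin{equation}\label{virialintro}
\frac{\mathrm d}{\mathrm dt}\int\Omega v\,\p_2v\dd x=-\int \p_2v\,L\p_2v\dd x-\int W(\Omega v)^2\dd x .
\end{equation}
Although $L$ has a negative direction, the right-hand side turns out to be nonpositive for every $v$, with no orthogonality condition. This leads to our first result.

\begin{lem}\label{spectral}
Let $n\ge2$, $\alpha\in[1,2)$, $\alpha>\frac n3$ and $\tau\in\R\setminus\{0\}$. If $\psi\in L^2(\R^n;\mathbb C)$ satisfies $\p_1L\psi=i\tau\psi$ in the sense of distributions, then $\psi=0$.
\end{lem}

In angular Fourier modes, $L\p_1$ is a tridiagonal matrix with zero diagonal. Identity \eqref{virialintro} was suggested by the positive commutator method of Putnam \cite{Pu}, as applied to such matrices by Dombrowski \cite{Do}.

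\subsection{Applications to asymptotic stability}
Well-posedness in $H^{\frac\alpha2}$ is available only in part of the range \eqref{range}, so we work with a class of global solutions that always exist. Fix an even function $0\le\zeta\in C_0^\infty(\{|x|<1\})$ with integral one. Let $J_\mu$ be the convolution with $\mu^{-n}\zeta(\cdot/\mu)$, let $J_0$ be the identity, and consider
\begin{equation}\label{reg}
\p_tu=\p_1\big(D^\alpha u-\tfrac12J_\mu(J_\mu u)^2\big),\qquad 0\le\mu\le1 .
\end{equation}

\begin{defn}\label{energysol}
A function $u:[0,\infty)\to H^{\frac\alpha2}(\R^n)$ is an \emph{energy solution} of \eqref{fZK} if there are $\mu_k\to0$, $T_k\to\infty$ and solutions $u_k\in C([0,T_k];H^\infty)$ of \eqref{reg} with $\mu=\mu_k\geq 0$, such that $u_k(0)\to u(0)$ in $H^{\frac\alpha2}$ and $u_k(t)\rightharpoonup u(t)$ in $H^{\frac\alpha2}$ for every $t\geq0$.
\end{defn}

Under \eqref{range}, every $u_0\in H^{\frac\alpha2}$ is the initial value of an energy solution, and energy solutions solve \eqref{fZK} (Proposition \ref{existence}). Taking $\mu_k=0$, one sees that the class contains all global $H^\infty$ solutions and the global solutions of \cite{Sch}. Let
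\[
\kappa_\alpha=\frac{2\sqrt{1+\alpha}}{\alpha}.
\]

\begin{thm}[Asymptotic stability in $H^{\frac\alpha2}$]\label{main}
Assume \eqref{range}. Let $N\ge1$, $0<c_1^0<\dots<c_N^0$, $\beta>0$ and $0\le\kappa<\kappa_\alpha$. There exist $\delta_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, and let $u$ be an energy solution such that, for some $z_1^0,\dots,z^0_N\in\R^n$,
\[
\Big\|u(0)-\sum_{j=1}^NQ_{c_j^0}(\cdot-z_j^0)\Big\|_{H^{\frac\alpha2}}\le\delta,\qquad (z^0_{j+1}-z_j^0)\cdot e_1\ge\frac1\delta\quad(1\le j<N).
\]
Then there are $z_j\in C^1([0,\infty);\R^n)$ and $c_j^+>0$, with $|c_j^+-c_j^0|\le C\delta$, such that:
\begin{itemize}
\item[(i)] For all $t\ge0$,
\[
\Big\|u(t)-\sum_{j=1}^NQ_{c_j^0}(\cdot-z_j(t))\Big\|_{H^{\frac\alpha2}}\le C\delta^{\frac12}.
\]
\item[(ii)] As $t\to\infty$, one has $\dot z_j(t)\to c_j^+e_1$ and
\[
\Big\|u(t)-\sum_{j=1}^NQ_{c_j^+}(\cdot-z_j(t))\Big\|_{H^{\frac\alpha2}(\{x_1+\kappa|x'|>\beta t\})}\longrightarrow0 .
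\]
\end{itemize}
\end{thm}

The proof follows the compactness and rigidity scheme of \cite{MM}, with oblique half-spaces as in \cite{CMPS}, and it treats sums as in \cite{MMT,PV}. We use \eqref{MRformula} in two monotonicity formulas. The first shows that limit objects are localized. The second uses a weight vanishing at the center of the wave, as in \cite{KM,MR}, and bounds the first moment of the remainder by its mass. This modest decay is enough, because we apply \eqref{virialintro} only to eigenfunctions. Weak continuity of the flow is replaced by a local mass inequality that survives weak limits.

We add some remarks on Theorem \ref{main}.
\begin{itemize}
\item For $n=2$ and $\frac53<\alpha<2$ it applies to the global flow of \cite{Sch}. In the rest of \eqref{range} we do not claim that energy solutions are unique; the theorem holds for each of them.
\item The constant $\delta_0$ must depend on $\beta$. Indeed, $\|Q_c\|_{H^{\alpha/2}}\to0$ as $c\to0$, and by (i) a small slow wave placed far behind the others persists.
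\item The value $\kappa_\alpha$ is the natural limit. For $\kappa>\kappa_\alpha$, the set $\{x_1+\kappa|x'|>\beta\}$ contains group velocities $-\nabla(\xi_1|\xi|^\alpha)$ of linear waves. Compare the radiation region in \cite{RRY}, and the value $\kappa_2=\tan\frac\pi3$ for ZK \cite{CMPS,FHRY}.
\end{itemize}

\subsection{Organization of the document}
Section \ref{S2} contains the notation, the commutator estimates and the known properties of $L$. Lemma \ref{spectral} is proved in Section \ref{S3}. In Section \ref{S4} we derive the monotonicity formulas and the Liouville properties, and then prove Theorem \ref{main}.

\section{Notation and preliminaries}\label{S2}

Except in Theorem \ref{propL} and Section \ref{S3}, we assume \eqref{range}. The following conventions are used.
\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and the norm of $L^2(\R^n)$, $\jb{x}=(1+|x|^2)^{1/2}$, and $[A;B]=AB-BA$.
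\item $H=H^{\frac\alpha2}(\R^n)$, with $\|f\|_H^2=\|f\|^2+\|D^{\frac\alpha2}f\|^2$. By \eqref{range}, $H\subset L^q$ for some $q>4$.
\item Recall that $D^\alpha f(x)=c_{n,\alpha}\,\mathrm{p.v.}\int(f(x)-f(\tilde x))|x-\tilde x|^{-n-\alpha}\dd\tilde x$. We put
\[
\Gamma(f)(x)=\frac{c_{n,\alpha}}2\int\frac{(f(x)-f(\tilde x))^2}{|x-\tilde x|^{n+\alpha}}\dd\tilde x .
\]
Then $\int\Gamma(f)=\|D^{\frac\alpha2}f\|^2$, and $fD^\alpha f=\Gamma(f)+\frac12D^\alpha(f^2)$ for $f\in H^\infty$.
\item On an open set $\mathcal O$ we use the Slobodeckij norm, so that $\|f\|^2_{H^{\alpha/2}(\mathcal O)}\lesssim\int_{\mathcal O}(f^2+\Gamma(f))$.
\item Implicit constants may depend on $n,\alpha,\beta,\kappa$ and the speeds $c_j^0$.
\end{itemize}

\subsection{Weights and commutator estimates}
Decreasing $\beta$, we assume $\beta\le c_1^0/2$, and we set $\nu=\beta/2$. Fix
\[
1<\gamma<\tfrac{\alpha+1}2,\qquad \kappa<\kappa_1<\kappa_\alpha,\qquad \Sigma=\{\sigma=(1,\sigma'):|\sigma'|<\kappa_1\}.
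\]
Since $\alpha^2\kappa_1^2<4(1+\alpha)$, uniformly for $\sigma\in\Sigma$,
\begin{equation}\label{q}
q_\sigma(\xi):=\sigma\cdot\nabla(\xi_1|\xi|^\alpha)=|\xi|^{\alpha-2}\big((1+\alpha)\xi_1^2+\alpha\xi_1\sigma'\cdot\xi'+|\xi'|^2\big)\sim|\xi|^\alpha .
\end{equation}
Let $\Phi(s)=c_\gamma\int_{-\infty}^s\jb{r}^{-2\gamma}\dd r$, normalized by $\Phi(+\infty)=1$, so that $\Phi(-s)=1-\Phi(s)$. For $A\ge1$ let $\Phi_A(s)=\Phi(s/A)$. To a direction $\sigma\in\Sigma$ and a \emph{front} $y\in\R$ we associate
\[
\varphi(x)=\Phi_A(\sigma\cdot x-y),\qquad \rho=\sqrt{\p_1\varphi}.
\]
The next lemma is an operator form of \eqref{MRformula}, in a larger cone than that of \cite[Lemma 1.1]{MR}. We use the kernel decomposition of \cite{KMR,MR}, but at all frequencies.

\begin{lem}\label{comm}
For $f\in H^\infty$,
\[
[\p_1D^\alpha;\varphi]f=\rho\,\big(q_\sigma(-i\nabla)+B\big)(\rho f),\qquad \|B\|_{L^2\to L^2}\le CA^{-\alpha},
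\]
with $C$ independent of $A$, $y$ and $\sigma\in\Sigma$.
\end{lem}

\begin{proof}
Define $r$ by $\Phi(\tilde s)-\Phi(s)=\sqrt{\Phi'(s)\Phi'(\tilde s)}\,\big(\tilde s-s+r(s,\tilde s)\big)$, and let $d=|s-\tilde s|$. We claim that $|r|\lesssim\min(d^3,d^{2\gamma})$.

Let $d\le1$, $g=\log\Phi'$ and $m=\frac{s+\tilde s}2$. Since $g'$ and $g''$ are bounded, for $t$ between $s$ and $\tilde s$,
\[
\frac{\Phi'(t)}{\sqrt{\Phi'(s)\Phi'(\tilde s)}}=1+g'(m)(t-m)+O(d^2).
\]
The linear term has integral zero, so $|r|\lesssim d^3$. If $1\le d\le\frac12\max(\jb s,\jb{\tilde s})$, the same quotient is bounded and $|r|\lesssim d$. In the remaining case $\jb s,\jb{\tilde s}\le2d$, and $|r|\lesssim d^{2\gamma}$.

Write $\p_1D^\alpha f=\sum_{j\in\mathbb Z}K_j*f$ by a homogeneous Littlewood--Paley decomposition. The $K_j$ are Schwartz functions, and by scaling $\sum_j|K_j(x)|\lesssim|x|^{-n-\alpha-1}$. With $s=(\sigma\cdot x-y)/A$ and $\tilde s=(\sigma\cdot\tilde x-y)/A$, the commutator of $K_j*$ with $\varphi$ has kernel
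\[
\rho(x)K_j(x-\tilde x)\big(\sigma\cdot(\tilde x-x)+Ar(s,\tilde s)\big)\rho(\tilde x).
\]
The Fourier transforms of $-(\sigma\cdot x)K_j(x)$ sum to $q_\sigma$, with partial sums bounded by $C|\xi|^\alpha$. The terms containing $r$ sum to $\rho B\rho$, where the kernel of $B$ is bounded by
\[
CA|h|^{-n-\alpha-1}\min\big(|h/A|^3,|h/A|^{2\gamma}\big),\qquad h=x-\tilde x .
\]
Since $\alpha<2$ and $2\gamma<\alpha+1$, this function has integral $CA^{-\alpha}$. Young's inequality concludes the proof.
\end{proof}

For $f\in H$ let $\mathcal T_\varphi(f)=\big((q_\sigma(-i\nabla)+B)(\rho f),\rho f\big)$. For smooth $f$ this equals $-2(\varphi f,\p_1D^\alpha f)$. By \eqref{q}, we can \emph{fix} $A$ so large that, for some $\lambda_0>0$,
\begin{equation}\label{kato}
\nu\|\rho f\|^2+\mathcal T_\varphi(f)\ge2\lambda_0\|\rho f\|_H^2 .
\end{equation}
Note that $\Phi_A'\lesssim\Phi_A$, and that $\Phi_A(-R)\lesssim R^{1-2\gamma}$ for $R\geq1$. Distinguishing the cases $|\sigma\cdot x|\le|\ell|/2$ and $|\sigma\cdot x|>|\ell|/2$, we also get
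\begin{equation}\label{peetre}
|\Phi_A(\sigma\cdot x-\ell)-\Phi_A(-\ell)|+\Phi_A'(\sigma\cdot x-\ell)\lesssim\jb\ell^{-2\gamma}\jb x^{2\gamma}.
\end{equation}

\begin{lem}\label{comm2}
Uniformly in $\sigma$, $y$ and $\mu$, the following hold.
\begin{itemize}
\item[(i)] $\|\rho D^\alpha f-D^\alpha(\rho f)\|\lesssim\|\rho f\|_{H^1}$ for $f\in H^\infty$.
\item[(ii)] $\|\rho J_\mu f\|_{L^p}\lesssim\|\rho f\|_{L^p}$ for $p=2,4$, and $\|\rho^{-1}\p_1[J_\mu;\varphi]f\|\lesssim\|\rho f\|$. Moreover, for each $f\in L^2$, $\p_1[J_\mu;\varphi]f\to0$ in $L^2$ as $\mu\to0$.
\item[(iii)] $\int_\R\|\rho f\|_H^2\dd y\ge\frac12\|f\|_H^2$ for $f\in H$.
\end{itemize}
\end{lem}

\begin{proof}
(i) With $g=\rho f$, the function to be estimated is
\[
c_{n,\alpha}\,\mathrm{p.v.}\int\Big(1-\frac{\rho(x)}{\rho(x+h)}\Big)\frac{g(x+h)}{|h|^{n+\alpha}}\dd h .
\]
For $|h|\ge1$ the bracket is $O(|h|^\gamma)$ and $\gamma<\alpha$, so Young's inequality applies. For $|h|\le1$ the bracket is $h\cdot\nabla\log\rho(x)+O(|h|^2)$. We write $g(x+h)=g(x)+(g(x+h)-g(x))$. The first term contributes $O(|g(x)|)$ by oddness. The second has norm at most $C\|\nabla g\|\int_{|h|\le1}|h|^{2-n-\alpha}\dd h$.

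(ii) The function $\rho$ varies by a bounded factor on unit balls, and the kernel of $\p_1[J_\mu;\varphi]$ is bounded by $C\rho(x)^2\mu^{-n}\mathbf 1_{|x-\tilde x|\le\mu}$. This gives the inequalities. The convergence is clear for $f\in H^\infty$, and follows in general by density.

(iii) We have $\int\rho(x)^2\dd y=1$, hence $k:=\int\rho(x)\rho(\tilde x)\dd y\in[0,1]$. Therefore
\[
\int\big((\rho f)(x)-(\rho f)(\tilde x)\big)^2\dd y=k\big(f(x)-f(\tilde x)\big)^2+(1-k)\big(f(x)^2+f(\tilde x)^2\big)\ge\tfrac12\big(f(x)-f(\tilde x)\big)^2 .
\]
It remains to integrate against $|x-\tilde x|^{-n-\alpha}$.
\end{proof}

\subsection{Linearized operator}
We use the following known facts. The decay of the derivatives is proved in \cite{RR}, and the other statements in \cite{FLS}.

\begin{thm}[Properties of $Q$ and $L$]\label{propL}
Let $n\geq2$ and $\frac n3<\alpha<2$.
\begin{itemize}
\item $Q$ is smooth, positive, radial and strictly decreasing in $|x|$. For every multi-index $m$, one has $|\p^mQ(x)|\lesssim_m\jb x^{-n-\alpha-|m|}$.
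\item $\ker L=\operatorname{span}\{\p_1Q,\dots,\p_nQ\}$.
\item The negative spectrum of $L$ consists of one simple eigenvalue, whose eigenfunction is radial.
\end{itemize}
\end{thm}

Under \eqref{range}, Weinstein's argument \cite{We} gives
\begin{equation}\label{coer}
(Lf,f)\gtrsim\|f\|_H^2\qquad\text{for } f\in X:=\{f\in H:\ f\perp Q,\p_1Q,\dots,\p_nQ\}.
\end{equation}
Indeed, $Y=\p_cQ_c|_{c=1}$ satisfies $LY=-Q$ and $(LY,Y)<0$. Thus $H=\R Y\oplus(H\cap Q^\perp)$ is an orthogonal decomposition for the form of $L$. The form is then nonnegative on $H\cap Q^\perp$, and vanishes there only on $\ker L$. The weak continuity of $f\mapsto\int Qf^2$ yields \eqref{coer}. By scaling, the analogous bound holds for $L_c=D^\alpha+c-Q_c$.

\section{Proof of Lemma \ref{spectral}}\label{S3}

In this section $n$ and $\alpha$ are as in Lemma \ref{spectral}. Let $\mathcal Y$ be the space of real functions $f$ such that $f,x_1f,\dots,x_nf\in H^\infty$. We write $L[f]=(Lf,f)$ and, recalling \eqref{OmegaW},
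\[
\mathcal B(f)=L[\p_2f]+\int W(\Omega f)^2\dd x .
\]

\begin{prop}[Virial identity]\label{virial}
For every $f\in\mathcal Y$,
\begin{equation}\label{virialid}
(\Omega L\p_1f,\p_2f)+(\Omega f,\p_2L\p_1f)=-\mathcal B(f).
\end{equation}
Moreover $\mathcal B(f)\ge0$, and $\mathcal B(f)=0$ implies $\Omega f=0$.
\end{prop}

\begin{proof}
Since $\nabla Q=-Wx$, we have $\p_2L\p_1-\p_1L\p_2=-(\p_2Q)\p_1+(\p_1Q)\p_2=-W\Omega$. Hence, for $f\in\mathcal Y$ and $g\in H^\infty$,
\begin{equation}\label{cross}
(L\p_1f,\p_2g)-(L\p_2f,\p_1g)=\int W(\Omega f)\,g\dd x .
\end{equation}
Also $\Omega L=L\Omega$ and $\Omega\p_1=\p_1\Omega-\p_2$. So the left-hand side of \eqref{virialid} equals
\[
-L[\p_2f]+(L\p_2f,\p_1\Omega f)-(L\p_1f,\p_2\Omega f),
\]
and \eqref{cross} with $g=\Omega f$ gives \eqref{virialid}.

To find the sign of $\mathcal B$, we use polar coordinates $(r,\theta)$ in the plane $(x_1,x_2)$, the other variables being parameters. Then $\Omega=\p_\theta$, and $L$ preserves each Fourier mode in $\theta$. A function $g$ with zero $\theta$-average is orthogonal to all radial functions. By Theorem \ref{propL} it satisfies $L[g]\ge0$, with equality only if $g\in\ker L$.

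Let $f^\sharp=h\sin\theta\in\mathcal Y$ be the $\sin\theta$ component of $f$, where $h$ does not depend on $\theta$. Put $h_0=\frac12(\p_rh+h/r)$ and $h_2=\frac12(\p_rh-h/r)$. The $\theta$-average of $\p_2f$ is $h_0$, and
\[
\p_2f^\sharp=h_0-h_2\cos2\theta,\qquad \p_1\Omega f^\sharp=h_0+h_2\cos2\theta,\qquad \p_1f^\sharp=\p_2\Omega f^\sharp=h_2\sin2\theta .
\]
By rotation invariance, $L[h_2\cos2\theta]=L[h_2\sin2\theta]$. Thus \eqref{cross}, applied to $f^\sharp$ and $\Omega f^\sharp$, reads
\[
L[h_0]+\int W(\Omega f^\sharp)^2\dd x=2L[\p_1f^\sharp].
\]
Using the orthogonality of the modes, we obtain
\[
\mathcal B(f)=L[\p_2f-h_0]+2L[\p_1f^\sharp]+\int W\big(\Omega(f-f^\sharp)\big)^2\dd x .
\]
All three terms are nonnegative.

Suppose that $\mathcal B(f)=0$. Then $\p_1f^\sharp\in\ker L$. This function has angular frequency $2$, while only the frequencies $0$ and $1$ occur in $\ker L$. Hence $\p_1f^\sharp=0$, and so $f^\sharp=0$. Finally, $W>0$ on a dense open set, so the third term gives $\Omega f=0$.
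\end{proof}

To apply this identity we need eigenfunctions to be smooth and localized. This follows from a division argument in the spirit of Agmon \cite{Ag}.

\begin{prop}\label{regularity}
Let $\psi$ and $\tau$ be as in Lemma \ref{spectral}. Then the real and imaginary parts of $v=L\psi$ belong to $\mathcal Y$.
\end{prop}

\begin{proof}
We have $v\in H^{-\alpha}$, $\p_1v=i\tau\psi$ and $L\p_1v=i\tau v$. With $p(\xi)=\xi_1(1+|\xi|^\alpha)$, this gives
\[
(p-\tau)\widehat v=\widehat G,\qquad G=\tau Q\psi .
\]
Since $\p_{\xi_1}p\ge1$, for each $\xi'$ the function $p(\cdot,\xi')-\tau$ has exactly one zero $\xi_1^*$, and $|p-\tau|\ge|\xi_1-\xi_1^*|$.

Suppose that $\psi\in H^s$ for some $s\ge0$. Then $\jb x^2G\in H^s$ by Theorem \ref{propL}. For almost every $\xi'$ we have $\widehat G(\cdot,\xi')\in H^1(\R)$ and $\widehat v(\cdot,\xi')\in L^2_{\rm loc}(\R)$, which forces $\widehat G(\xi_1^*,\xi')=0$. Hardy's inequality in $\xi_1$ yields
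\[
\|\jb\xi^s\widehat v\|\le2\big\|\p_{\xi_1}\big(\jb\xi^s\widehat G\big)\big\|<\infty .
\]
Therefore $\psi=(1+D^\alpha)^{-1}(v+Q\psi)\in H^{s+\alpha}$. By induction, $\psi$, $v$ and $\jb x^2G$ belong to $H^\infty$.

Let $\mathcal W^k$ be the space of functions $g$ such that $\jb\xi^mg\in H^k$ for all $m$. The map $\Psi(\xi)=(p(\xi)-\tau,\xi')$ is a bijection of $\R^n$ with $\jb\xi\lesssim\jb{\Psi(\xi)}\lesssim\jb\xi^3$. Because $\alpha\ge1$, both $\Psi$ and $\Psi^{-1}$ are locally $C^{1,1}$, with polynomially bounded first and second derivatives. Composition with them thus preserves $\mathcal W^1$ and $\mathcal W^2$.

The function $g=\widehat G\circ\Psi^{-1}\in\mathcal W^2$ has zero trace on $\{\xi_1=0\}$. Setting $g_m=\jb\xi^mg$, Minkowski's inequality gives
\[
\frac{g_m(\xi)}{\xi_1}=\int_0^1(\p_{\xi_1}g_m)(s\xi_1,\xi')\dd s\in H^1 .
\]
Hence $\widehat v=(g/\xi_1)\circ\Psi\in\mathcal W^1$, which is the claim.
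\end{proof}

\begin{proof}[Proof of Lemma \ref{spectral}]
Write $v=f_1+if_2$ with $f_1,f_2\in\mathcal Y$. Then $L\p_1f_1=-\tau f_2$ and $L\p_1f_2=\tau f_1$. With $I=(\Omega f_1,\p_2f_2)+(\Omega f_2,\p_2f_1)$, identity \eqref{virialid} gives $\mathcal B(f_1)=\tau I$ and $\mathcal B(f_2)=-\tau I$. By Proposition \ref{virial} both vanish, and $f_1,f_2$ do not depend on $\theta$. Then $L\p_1f_1$ and $L\p_1f_2$ have zero $\theta$-average, so $f_1=f_2=0$. Finally, $\psi=(i\tau)^{-1}\p_1v=0$.
\end{proof}

\section{Stability results}\label{S4}

\subsection{Localized mass and energy}
From now on the front $y$ may depend on time.

\begin{defn}
A distributional solution $u\in C(I;L^2)\cap L^\infty(I;H)$ of \eqref{fZK} is \emph{admissible} on the interval $I$ if $M[u(t)]$ is constant and if, for all $\sigma\in\Sigma$, $[t_1,t_2]\subset I$ and $y\in C^1([t_1,t_2])$,
\begin{equation}\label{LM}
\Big[\int\varphi u^2\dd x\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(-\dot y\|\rho u\|^2-\mathcal T_\varphi(u)+\frac23\int\rho^2u^3\dd x\Big)\dd t .
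\end{equation}
\end{defn}

Admissibility is preserved by translations. It is also preserved by the reflection $u(t,x)\mapsto u(-t,-x)$, because $\Phi_A(-s)=1-\Phi_A(s)$ and the mass is constant.

\begin{prop}\label{existence}
Every $u_0\in H$ is the initial value of an energy solution. Every energy solution $u$ is admissible on $[0,\infty)$ and satisfies $E[u(t)]\le E[u(0)]$. Its approximations $u_k$ are uniformly bounded in $H$, and converge to $u$ in $C([0,T];L^2)$ for every $T$.
\end{prop}

\begin{proof}
Write $J=J_\mu$. Smooth solutions of \eqref{reg} conserve $M$ and $\frac12\|D^{\frac\alpha2}u\|^2-\frac16\int(Ju)^3$. Since
\[
\|f\|_{L^3}^3\lesssim\|D^{\frac\alpha2}f\|^{\frac n\alpha}\|f\|^{3-\frac n\alpha},\qquad \tfrac n\alpha<2,
\]
they are bounded in $H$ and Lipschitz in time with values in $H^{-2}$, with bounds depending only on $\|u(0)\|_H$. For $\mu>0$, the nonlinearity maps $L^2$ into every $H^s$ and is Lipschitz on bounded sets. So $H^\infty$ data give global smooth solutions, and the Arzel\`a--Ascoli theorem produces an energy solution.

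Now let $u_k$ be as in Definition \ref{energysol}, and $J=J_{\mu_k}$. For any smooth weight $a(t,x)$ that is bounded together with its derivatives,
\begin{equation}\label{massid}
\frac{\mathrm d}{\mathrm dt}\int au_k^2=\int \p_ta\,u_k^2-([\p_1D^\alpha;a]u_k,u_k)+\frac23\int\p_1a\,(Ju_k)^3+\int(Ju_k)^2\p_1[J;a]u_k .
\end{equation}
Take first $a=1-a_0(\cdot/R)$, where $a_0\in C_0^\infty$, $0\le a_0\le 1$, and $a_0=1$ near the origin. The inequality
\[
\big|\xi_1|\xi|^\alpha-\tilde\xi_1|\tilde\xi|^\alpha\big|\lesssim|\xi-\tilde\xi|\jb{\xi-\tilde\xi}\jb\xi^{\frac\alpha2}\jb{\tilde\xi}^{\frac\alpha2}
\]
shows that the commutator term is $O(1/R)$. So are the last two terms, since $H\subset L^4$ and $\|\p_1[J;a]\|_{L^2\to L^2}\lesssim\|\nabla a\|_{L^\infty}$. Hence the functions $u_k(t)$, $0\le t\le T$, lie in a compact subset of $L^2$. It follows that $u_k\to u$ in $C([0,T];L^2\cap L^4)$. This gives the equation, the conservation of mass and the energy inequality.

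Take next $a=\varphi$ in \eqref{massid}, integrate in time and let $k\to\infty$. The last term tends to zero by Lemma \ref{comm2} (ii). Since $q_\sigma\ge0$, we have $\mathcal T_\varphi(u)\le\liminf\mathcal T_\varphi(u_k)$ at each time. Fatou's lemma gives \eqref{LM}.
\end{proof}

For a weight $a$ as above and $f\in H$, define
\[
E^\mu_a[f]=\frac12\int a\,\Gamma(f)+\frac14\int f^2D^\alpha a-\frac16\int a(J_\mu f)^3 .
\]
For smooth $f$, the first two terms add up to $\frac12(af,D^\alpha f)$. By the singular integral formula, $D^\alpha\varphi$ is a bounded function of $\sigma\cdot x-y$ that tends to zero at $\pm\infty$.

\begin{lem}\label{locenergy}
Let $u\in C(I;H^\infty)$ solve \eqref{reg}, and assume $\|u\|_H+|\dot y|\le K$ on $I$. There are $\lambda_1>0$ and $C_K$, independent of $\mu$, such that
\[
\frac{\mathrm d}{\mathrm dt}E^\mu_\varphi[u]+\lambda_1\|\rho u\|_{H^\alpha}^2\le C_K\|\rho u\|^2 .
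\]
\end{lem}

\begin{proof}
Let $J=J_\mu$, $F=(Ju)^2$ and $Y=D^\alpha u-\frac12JF$, so that $\p_tu=\p_1Y$. Using $\p_1[D^\alpha;\varphi]=[\p_1D^\alpha;\varphi]-\rho^2D^\alpha$, we compute
\begin{align*}
\frac{\mathrm d}{\mathrm dt}E^\mu_\varphi[u]+\dot yE^\mu_{\rho^2}[u]&=\big(\p_1Y,\ \varphi Y+\tfrac12[D^\alpha;\varphi]u-\tfrac12[J;\varphi]F\big)\\
&=-\tfrac12\big(Y,[\p_1D^\alpha;\varphi]u\big)+\tfrac12\big(\rho Y,\ \tfrac12\rho JF+\rho^{-1}\p_1[J;\varphi]F\big).
\end{align*}
Put $f=\rho u$. By Lemma \ref{comm2},
\[
\|\rho F\|\lesssim\|u\|_{L^4}\|f\|_{L^4}\lesssim_K\|f\|_{H^1},\qquad \|\rho Y-D^\alpha f\|\lesssim_K\|f\|_{H^1},\qquad |E^\mu_{\rho^2}[u]|\lesssim_K\|f\|_{H^1}\|f\|_{H^\alpha}.
\]
Together with Lemma \ref{comm}, this gives
\[
\frac{\mathrm d}{\mathrm dt}E^\mu_\varphi[u]\le-\tfrac12\big(D^\alpha f,q_\sigma(-i\nabla)f\big)+C_K\|f\|_{H^1}\|f\|_{H^\alpha}.
\]
Since $\alpha>1$, the lemma follows from \eqref{q} and interpolation.
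\end{proof}

\subsection{Modulation theory and parameter estimates}
Let $\mathcal U_\omega$ be the set of $f\in L^2$ such that $\|f-\sum_jQ_{c_j^0}(\cdot-\bar z_j)\|<\omega$ for some points with $(\bar z_{j+1}-\bar z_j)\cdot e_1>1/\omega$. This set is open in $L^2$. We will also use this subsection with $N=1$ and any one of the speeds $c_j^0$.

\begin{lem}[Modulation parameters]\label{modul}
Let $\omega$ be small, and let $u$ be admissible on $I$ with values in $\mathcal U_\omega$. There are unique $C^1$ functions $c_j(t)$, $z_j(t)$, with $|c_j-c_j^0|+|z_j-\bar z_j|\lesssim\omega$ at each time, such that
\[
S_j=Q_{c_j}(\cdot-z_j),\qquad S=\sum_jS_j,\qquad \eta=u-S
\]
satisfy $\eta\perp S_j,\nabla S_j$ for all $j$. Moreover $\|\eta\|\lesssim\omega$. If $b_j=\dot z_j-c_je_1$ and $Z=\min_j(z_{j+1}-z_j)\cdot e_1$, with $Z=\infty$ when $N=1$, then
\begin{equation}\label{param}
|b_j|^2+|\dot c_j|\lesssim\|\jb{x-z_j}^{-1}\eta\|^2+Z^{-1}.
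\end{equation}
\end{lem}

\begin{proof}
The Jacobian of the orthogonality conditions is a small perturbation of a diagonal matrix, with entries $-(\p_cQ_c,Q_c)\ne0$ and $\|\p_lQ_c\|^2$. The implicit function theorem gives the parameters, as in \cite{MMT}. They are $C^1$ because $u\in C^1(I;H^{-3})$ and $Q\in H^\infty$. The remainder solves
\begin{equation}\label{etaeq}
\p_t\eta=\p_1\Big(D^\alpha\eta-S\eta-\tfrac12\eta^2-\sum_{i<j}S_iS_j\Big)+\sum_j\big(b_j\cdot\nabla S_j-\dot c_j\p_cS_j\big).
\end{equation}
We differentiate the orthogonality conditions, and use $L_c\p_1Q_c=0$ and $L_c\p_1\p_lQ_c=\p_1Q_c\,\p_lQ_c$. Up to errors $O\big(Z^{-1}(1+\sum_i|b_i|+\sum_i|\dot c_i|)\big)$, this gives
\begin{equation}\label{cdot}
\dot c_j(\p_cS_j,S_j-\eta)=\tfrac12(\eta^2,\p_1S_j)
\end{equation}
and
\[
(b_j\cdot e_l)\|\p_lS_j\|^2=(\eta,\p_1S_j\p_lS_j)-\tfrac12(\eta^2,\p_1\p_lS_j)+O\big(\|\eta\|(|b_j|+|\dot c_j|)\big).
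\]
Estimate \eqref{param} follows.
\end{proof}

We introduce the intermediate speeds
\[
\nu_0=\beta,\qquad \nu_j=\tfrac12(c_j^0+c_{j+1}^0)\quad(1\le j<N),\qquad \nu_N=c_N^0+2,
\]
and the set of slopes $\mathcal V=\{\nu,\nu_0,\dots,\nu_N,\nu_N-1\}$. Let $2d_0>0$ be the distance from $\mathcal V$ to $\{c_1^0,\dots,c_N^0\}$. By \eqref{param}, if $\omega$ is small then
\begin{equation}\label{speed}
|\sigma\cdot\dot z_j-c_j^0|\le d_0\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
Since $H\subset L^4$, we may also assume that
\begin{equation}\label{cubic}
\int|\eta|(\rho f)^2\le\|\eta\|\,\|\rho f\|_{L^4}^2\le\lambda_0\|\rho f\|_H^2\qquad\text{for all } f\in H.
\end{equation}

\subsection{Monotonicity formulas}
For a given $\sigma\in\Sigma$, set
\[
\mathcal I(t,y)=\int\Phi_A(\sigma\cdot x-y)\,u^2(t,x)\dd x .
\]
We call a front \emph{$R$-free} on $[t_1,t_2]$ if it is affine, its slope belongs to $\mathcal V$, and $|y-\sigma\cdot z_j|\ge R$ on $[t_1,t_2]$ for all $j$.

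\begin{lem}[Almost monotonicity]\label{mono1}
In the setting of Lemma \ref{modul}, let $R\geq1$ and let $y$ be $R$-free on $[t_1,t_2]$. Then
\[
\mathcal I(t_2,y(t_2))+\lambda_0\int_{t_1}^{t_2}\|\rho u\|_H^2\dd t\le\mathcal I(t_1,y(t_1))+CR^{1-2\gamma}.
\]
\end{lem}

\begin{proof}
In \eqref{LM}, write $u^3=\eta u^2+Su^2$ and use $\dot y\ge\nu$, \eqref{kato} and \eqref{cubic}. What remains is $\frac23\int\rho^2Su^2$. By \eqref{peetre}, $\rho^2S_j\lesssim\jb{y-\sigma\cdot z_j}^{-2\gamma}$. The time integral of this bound is $O(R^{1-2\gamma})$, because $|\dot y-\sigma\cdot\dot z_j|\ge d_0$.
\end{proof}

For the second formula, and until the end of Subsection \ref{SSLiou}, we take $N=1$ and a speed $c^0\in\{c_1^0,\dots,c_N^0\}$. We drop the index $j$ and set $\epsilon(t,x)=\eta(t,x+z(t))$. Then
\begin{equation}\label{epseq}
\p_t\epsilon=\p_1L_c\epsilon-\tfrac12\p_1(\epsilon^2)+b\cdot\nabla(Q_c+\epsilon)-\dot c\,\p_cQ_c,\qquad |b|^2+|\dot c|\lesssim\|\epsilon\|^2 .
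\end{equation}
Let $G=-\p_1Q_c\,\epsilon^2+2\epsilon\,(b\cdot\nabla Q_c-\dot c\,\p_cQ_c)$. From $\|\epsilon\|^2=M[u]-M[Q_c]$ and \eqref{cdot}, we get
\begin{equation}\label{G}
\frac{\mathrm d}{\mathrm dt}\|\epsilon\|^2=\int G\dd x,\qquad \int\jb x^{2\gamma}|G|\dd x\lesssim\|\epsilon\|^2 .
\end{equation}
The second bound holds because $n+\alpha-2\gamma>n-1\ge\frac n2$.

\begin{lem}\label{mono2}
Let $\sigma\in\Sigma$, and let $\ell$ be a $C^1$ function with $|\dot\ell|\le d_0$. Set $\varphi=\Phi_A(\sigma\cdot x-\ell)$, $\rho=\sqrt{\p_1\varphi}$ and
\[
\mathcal J(t)=\int\big(\varphi-\Phi_A(-\ell)\big)\epsilon^2\dd x .
\]
Then, for $t_1\le t_2$,
\[
\mathcal J(t_2)+\lambda_0\int_{t_1}^{t_2}\|\rho\epsilon\|_H^2\dd t\le\mathcal J(t_1)+C\int_{t_1}^{t_2}\jb\ell^{-2\gamma}\|\epsilon\|^2\dd t .
\]
\end{lem}

\begin{proof}
In the original variables the front is $y=\sigma\cdot z+\ell$, and $\dot y\ge c^0-2d_0\ge\nu$. We claim that
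\begin{equation}\label{LMeps}
\Big[\int\varphi\epsilon^2\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(-\dot y\|\rho\epsilon\|^2-\mathcal T_\varphi(\epsilon)+\frac23\int\rho^2\epsilon^3+\int\rho^2Q_c\epsilon^2+\int\varphi G\Big)\dd t .
\end{equation}
To see this, write $\eta^2=u^2-2Su+S^2$. Apply \eqref{LM} to the first term, and differentiate the weighted integrals of the other two, using \eqref{fZK}. For fixed values of $c,z,y$ and their derivatives, the resulting integrand is a continuous function of $u(t)\in H$. If $u(t)\in H^\infty$, then \eqref{etaeq} and integration by parts show that it equals the integrand in \eqref{LMeps}. By density the two agree on $H$, which proves the claim.

By \eqref{kato} and \eqref{cubic}, the first three terms of the integrand add up to at most $-\lambda_0\|\rho\epsilon\|_H^2$. After subtracting the derivative of $\Phi_A(-\ell)\|\epsilon\|^2$, the remaining terms are
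\[
\int\rho^2Q_c\epsilon^2+\int\big(\varphi-\Phi_A(-\ell)\big)G+\dot\ell\,\Phi_A'(-\ell)\|\epsilon\|^2 .
\]
They are $O(\jb\ell^{-2\gamma}\|\epsilon\|^2)$ by \eqref{peetre} and \eqref{G}.
\end{proof}

\begin{cor}\label{decay}
Assume that $I=\R$ and that
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\in\R}\int_{|x|>R}\epsilon^2\dd x=0 .
\end{equation}
Let $a=\sup_t\|\epsilon(t)\|$. Then, for all $t$ and all $t_1\le t_2$,
\begin{equation}\label{decayeq}
\int|x|\,\epsilon^2(t)\dd x\lesssim a^2,\qquad \int_{t_1}^{t_2}\|\epsilon\|_H^2\dd t\lesssim a^2+\int_{t_1}^{t_2}\|\epsilon\|^2\dd t .
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{mono2} with $\ell(t)=R+d_0(t_2-t)$, where $R\ge1$. By \eqref{tight}, $\mathcal J(t_1)\to0$ as $t_1\to-\infty$. Hence
\[
\frac12\int_{\sigma\cdot x>R}\epsilon^2(t_2)\dd x\le\mathcal J(t_2)+\Phi_A(-R)a^2\lesssim a^2R^{1-2\gamma}.
\]
The reflection $(t,x)\mapsto(-t,-x)$ gives the same bound on $\{\sigma\cdot x<-R\}$. Using $n$ linearly independent directions in $\Sigma$, we get $\int_{|x|>R}\epsilon^2\lesssim a^2R^{1-2\gamma}$. Since $\gamma>1$, integration in $R$ proves the first estimate.

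For the second, apply Lemma \ref{mono2} with $\sigma=e_1$ and constant $\ell$, and integrate over $\ell\in\R$. Since $\int_\R|\Phi_A(x_1-\ell)-\Phi_A(-\ell)|\dd\ell=|x_1|$, the terms containing $\mathcal J$ contribute $O(a^2)$. Lemma \ref{comm2} (iii) finishes the proof.
\end{proof}

\subsection{Liouville properties}\label{SSLiou}
Let $\Pi$ be the $L^2$-orthogonal projection onto $(\ker L)^\perp$. It extends to every $H^s$. By \eqref{coer}, $(L\cdot,\cdot)$ is an inner product on $X$, equivalent to that of $H$.

\begin{prop}[Linear Liouville property]\label{linL}
Let $w\in L^2_{\rm loc}(\R;X)$ solve $\p_tw=\Pi\p_1Lw$. Assume that $\int\jb xw^2\dd x\le C$ for almost every $t$, and that
\begin{equation}\label{avg}
\int_0^T\|w\|_H^2\dd t\le C+C\int_0^T\|w\|^2\dd t\qquad\text{for all }T>0.
\end{equation}
Then $w=0$.
\end{prop}

\begin{proof}
\emph{Step 1: a unitary group.} Let $w_1,w_2\in C^1(\R;X)$ be solutions, and put $v_i=Lw_i\in H^{-\frac\alpha2}$. Then $v_i\perp\ker L$ and $\p_1v_i\in\p_tw_i+\ker L\subset H$. By Plancherel's theorem,
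\[
\frac{\mathrm d}{\mathrm dt}(Lw_1,w_2)=(\p_1v_1,v_2)+(v_1,\p_1v_2)=0 .
\]
This applies to mollifications of $w$ in time. They converge in $L^2(0,1;X)$, and the norms of their differences are constant in time, so they converge uniformly in $X$. Thus $w\in C(\R;X)$, and $(Lw(t+s),w(t'+s))$ does not depend on $s$.

Let $X_0$ be the closed complex span of $\{w(t):t\in\R\}$ in the complexification of $X$. The formula $V(s)w(t)=w(t+s)$ defines a strongly continuous unitary group on $X_0$. By density, $s\mapsto V(s)f$ solves the equation for every $f\in X_0$.

\emph{Step 2: this group has no eigenvectors.} If $V(s)f=e^{i\tau s}f$ for all $s$, then $\p_1Lf=i\tau f+b\cdot\nabla Q$ for some $b=(b_1,b')\in\mathbb C^n$.

If $\tau\ne0$, Lemma \ref{spectral} applies to $\psi=f+(i\tau)^{-1}b\cdot\nabla Q$. Hence $f=\Pi\psi=0$.

If $\tau=0$, then $\widehat{Lf}=(b_1+b'\cdot\xi'/\xi_1)\widehat Q$. This function is locally square integrable, while $\widehat Q$ is continuous with $\widehat Q(0)>0$. So $b'=0$ and $Lf=b_1Q$. Since $f\perp Q$, \eqref{coer} gives $f=0$.

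\emph{Step 3: conclusion.} By Step 2 and Wiener's theorem \cite[Theorem XI.114]{RS}, we have $T^{-1}\int_0^T|(w(t),h)|^2\dd t\to0$ for every $h\in L^2$. The orbit of $w$ is bounded in $H\cap L^2(\jb x\mathrm dx)$, so it is precompact in $L^2$. Approximating it uniformly by a finite rank projection, we get $T^{-1}\int_0^T\|w\|^2\dd t\to0$. By \eqref{avg}, the same holds for $\|w\|_H^2$. Since $(Lw,w)$ is constant, $w=0$.
\end{proof}

\begin{thm}[Nonlinear Liouville property]\label{nonlinL}
There is $\omega_1>0$ such that, if $u$ is admissible on $\R$, takes values in $\mathcal U_{\omega_1}$ (with $N=1$ and speed $c^0$) and satisfies \eqref{tight}, then $\epsilon\equiv0$.
\end{thm}

\begin{proof}
Otherwise there are such solutions with values in $\mathcal U_{1/m}$ and with $a_m=\sup_t\|\epsilon_m(t)\|>0$. Note that $a_m\to0$. After a time translation, $\|\epsilon_m(0)\|\ge a_m/2$. By \eqref{G}, $\|\epsilon_m(t)\|\gtrsim a_m$ on $[0,1]$.

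Let $w_m=\epsilon_m/a_m$. By \eqref{decayeq}, this sequence is bounded in $L^2_{\rm loc}(\R;H)$ and in $L^\infty(\R;L^2(\jb x\mathrm dx))$. By \eqref{epseq} and the embedding $L^1\subset H^{-2}$,
\[
\p_tw_m=\p_1L_{c^0}w_m+\tilde b_m(t)\cdot\nabla Q_{c^0}+o(1)\quad\text{in }L^\infty(\R;H^{-3}),
\]
with $\tilde b_m$ uniformly bounded. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2_{\rm loc}(\R;L^2)$ to some $w\ne0$. The orthogonality conditions, the equation and the bounds \eqref{decayeq} pass to the limit. After rescaling $c^0$ to $1$ and applying $\Pi$ to the equation, this contradicts Proposition \ref{linL}.
\end{proof}

\subsection{Proof of orbital stability}
We return to general $N$ and prove Theorem \ref{main} (i). Fix a small $\omega$ and let $\delta\ll\omega^2$. Let $[0,T)$ be the maximal interval on which $u(t)\in\mathcal U_\omega$, and apply Lemma \ref{modul} there.

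Take $\sigma=e_1$. For $1\le j<N$, let $\varphi_j$ be the weight with front $\frac12(z_j^0+z_{j+1}^0)\cdot e_1+\nu_jt$. Set $\varphi_0=1$ and $\varphi_N=0$. By \eqref{speed} these fronts are $\frac1{4\delta}$-free, and $Z\ge\frac1{2\delta}$. Since $2\gamma-1>1$, Lemma \ref{mono1} gives
\[
\Delta_j:=\Big[\int\varphi_ju^2\dd x\Big]_0^t\le C\delta,\qquad \Delta_0=\Delta_N=0 .
\]
Put $\Delta=\sum_j|\Delta_j|$, $\chi_j=\varphi_{j-1}-\varphi_j$ and $m_j(t)=\int\chi_ju^2$. We have $0\le1-\chi_j\lesssim\delta\jb{x-z_j}$, hence $\|(1-\chi_j)S_j\|\lesssim\delta$. Since $\eta\perp S_j$,
\[
m_j(t)=M[Q_{c_j}]+O(\|\eta\|^2+\delta),\qquad m_j(0)=M[Q_{c_j^0}]+O(\delta).
\]
As $\frac{\mathrm d}{\mathrm dc}M[Q_c]>0$, we deduce
\begin{equation}\label{cvar}
\sum_j|c_j-c_j^0|\lesssim\Delta+\|\eta\|^2+\delta .
\end{equation}

Let $\mathbf c=\sum_jc_j\chi_j$ and $\mathcal H(\eta)=\|D^{\frac\alpha2}\eta\|^2+\int(\mathbf c-S)\eta^2$. Using the equation of $Q_{c_j}$, and $\|S_iS_j\|_{L^1\cap L^2}\lesssim\delta$ for $i\neq j$, we expand
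\begin{equation}\label{expand}
E[u(t)]+\frac12\sum_jc_jm_j(t)=\sum_j\Big(E+\frac{c_j}2M\Big)[Q_{c_j}]+\frac12\mathcal H(\eta)+O\big(\omega\|\eta\|_H^2+\delta\big).
\end{equation}
On the other hand, summation by parts gives
\[
\sum_jc_j\big(m_j(t)-m_j(0)\big)=\sum_{j<N}(c_{j+1}-c_j)\Delta_j\le-2d_0\Delta+C\delta .
\]
Since $E[u(t)]\le E[u(0)]$, the left-hand side of \eqref{expand} is at most $\sum_j(E+\frac{c_j}2M)[Q_{c_j^0}]-d_0\Delta+C\delta$. Now $Q_{c_j}$ is a critical point of $E+\frac{c_j}2M$. Therefore
\begin{equation}\label{Hbound}
\tfrac12\mathcal H(\eta)+d_0\Delta\le C\Big(\sum_j|c_j-c_j^0|^2+\omega\|\eta\|_H^2+\delta\Big).
\end{equation}

We claim that $\mathcal H(\eta)\gtrsim\|\eta\|_H^2$ when $\omega$ is small. If not, there is a sequence of configurations with $\omega\to0$, and of functions $\eta$ satisfying the orthogonality conditions, such that $\|\eta\|_H=1$ and $\limsup\mathcal H(\eta)\le0$. Along a subsequence, $\eta(\cdot+z_j)\rightharpoonup f_j$ in $H$, with $f_j\perp Q_{c_j^0},\nabla Q_{c_j^0}$. Let $r=\eta-\sum_jf_j(\cdot-z_j)$. By weak convergence and Rellich's theorem,
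\[
1=\sum_j\|f_j\|_H^2+\|r\|_H^2+o(1),\qquad \mathcal H(\eta)=\sum_j(L_{c_j^0}f_j,f_j)+\|D^{\frac\alpha2}r\|^2+\int\mathbf c\,r^2+o(1).
\]
This contradicts \eqref{coer}, since $\mathbf c\ge c_1^0/2$.

The claim, \eqref{cvar}, \eqref{Hbound} and $|c_j-c_j^0|\lesssim\omega$ give
\begin{equation}\label{orbital}
\|\eta(t)\|_H^2+\sum_j|c_j(t)-c_j^0|\lesssim\delta\qquad\text{on }[0,T).
\end{equation}
Thus $u(t)\in\mathcal U_{\omega/2}$ on $[0,T)$. Since $u$ is continuous in $L^2$, $T=\infty$. This proves (i).

\subsection{Proof of asymptotic stability}
Let $u_k$ be the approximations of $u$. For $\sigma\in\Sigma$ and $\varphi=\Phi_A(\sigma\cdot x-y)$, define the bounded functions
\[
\mathcal E(t,y)=\limsup_{k\to\infty}E^{\mu_k}_\varphi[u_k(t)],\qquad \mathcal F=\mathcal E+C_0\,\mathcal I .
\]
By Proposition \ref{existence} and Lemma \ref{locenergy}, $\mathcal E$ increases by at most $C\int\|\rho u\|^2\dd t$ along any front with $|\dot y|\le\nu_N$. By Lemma \ref{mono1}, we can fix $C_0$ so that, for $\mathcal G=\mathcal I$ and for $\mathcal G=\mathcal F$,
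\begin{equation}\label{monoG}
\mathcal G(t_2,y(t_2))\le\mathcal G(t_1,y(t_1))+CR^{1-2\gamma}\qquad\text{if $y$ is $R$-free on }[t_1,t_2].
\end{equation}
We write
\[
\mathcal G_j(t,\ell)=\mathcal G(t,\sigma\cdot z_j(t)+\ell),\qquad \overline{\mathcal G}_j=\limsup_{t\to\infty}\mathcal G(t,\nu_jt).
\]

\begin{lem}\label{transport}
Let $\mathcal G\in\{\mathcal I,\mathcal F\}$, $1\le j\le N$ and $R,R'\ge1$. Then $\overline{\mathcal G}_N\le0$, and
\begin{align}
\limsup_{t\to\infty}\mathcal G_j(t,R)&\le\overline{\mathcal G}_j+CR^{1-2\gamma},\label{T1}\\
\overline{\mathcal G}_{j-1}&\le\limsup_{t\to\infty}\mathcal G_j(t,-R)+CR^{1-2\gamma},\label{T2}\\
\limsup_{t\to\infty}\mathcal I_j(t,-R')&\le\liminf_{t\to\infty}\mathcal I_j(t,-R)+CR^{1-2\gamma}.\label{T3}
\end{align}
\end{lem}

\begin{proof}
In each case we apply \eqref{monoG} to a suitable front, and \eqref{speed} shows that this front is free.

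For large $t$, the front $y(s)=t+(\nu_N-1)s$ is $\frac t2$-free on $[0,t]$, and it ends at $\nu_Nt$. Since $u_k(0)\to u(0)$ in $H$, we have $\mathcal G(0,y)\to0$ as $y\to\infty$. Hence $\overline{\mathcal G}_N\le0$.

For \eqref{T1}, take the front of slope $\nu$ with $y(t)=\sigma\cdot z_j(t)+R$. For large $t$ it meets the line $\nu_js$ at a time $t_1<t$, and $t_1\to\infty$ as $t\to\infty$. On $[t_1,t]$ we have $\sigma\cdot z_j(s)+R\le y(s)\le\nu_js$, so it is $R$-free there.

For \eqref{T2}, take the front of slope $\nu$ with $y(t)=\nu_{j-1}t$. It meets the curve $\sigma\cdot z_j(s)-R$ at a time $t_1<t$, and again $t_1\to\infty$. On $[t_1,t]$ we have $\nu_{j-1}s\le y(s)\le\sigma\cdot z_j(s)-R$.

For \eqref{T3}, take any large $t_1$ and the front of slope $\nu_{j-1}$ with $y(t_1)=\sigma\cdot z_j(t_1)-R$. It is $R$-free on $[t_1,\infty)$ and eventually lies below $\sigma\cdot z_j-R'$. It remains to note that $\mathcal I$ is nonincreasing in $y$.
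\end{proof}

\begin{prop}[Convergence in $L^2$]\label{L2conv}
For $\delta$ small, the limits $c_j^+=\lim_{t\to\infty}c_j(t)$ exist. The function $\eta_+(t)=u(t)-\sum_jQ_{c_j^+}(\cdot-z_j(t))$ satisfies
\begin{equation}\label{L2limit}
\lim_{t\to\infty}\int\Phi_A(\sigma\cdot x-\beta t)\,\eta_+^2(t)\dd x=0\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
\end{prop}

\begin{proof}
We prove the following statement by descending induction on $j=N,\dots,0$.
\begin{itemize}
\item[$(P_j)$] For each $i>j$, $c_i(t)\to c_i^+$ and $u(t,\cdot+z_i(t))\rightharpoonup Q_{c_i^+}$ in $H$. Moreover, for all $\sigma\in\Sigma$, $\overline{\mathcal I}_j\le M_j:=\sum_{i>j}M[Q_{c_i^+}]$.
\end{itemize}
Lemma \ref{transport} gives $(P_N)$. Assume $(P_j)$ for some $j\ge1$.

\emph{Step 1: localization.} Set
\[
U(t)=\Big(u(t)-\sum_{i>j}Q_{c_i^+}(\cdot-z_i(t))\Big)(\cdot+z_j(t)),\qquad \mathcal K_\sigma(t,\ell)=\int\Phi_A(\sigma\cdot x-\ell)U^2(t)\dd x .
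\]
The weak limits in $(P_j)$ give $\mathcal I_j(t,\ell)=M_j+\mathcal K_\sigma(t,\ell)+o(1)$ as $t\to\infty$, locally uniformly in $\ell$. Let $M_\sigma^*=\sup_{R}\limsup_{t\to\infty}\mathcal K_\sigma(t,-R)$. By \eqref{T1} and \eqref{T3},
\begin{gather}
\limsup_{t\to\infty}\mathcal K_\sigma(t,R)\le CR^{1-2\gamma},\label{right}\\
M^*_\sigma-CR^{1-2\gamma}\le\liminf_{t\to\infty}\mathcal K_\sigma(t,-R)\le\limsup_{t\to\infty}\mathcal K_\sigma(t,-R)\le M^*_\sigma .\label{left}
\end{gather}

\emph{Step 2: the limit object.} Let $t_m\to\infty$. The function $u$ is bounded in $H$ and Lipschitz with values in $H^{-2}$, and the parameters are Lipschitz. Along a subsequence, for all $t\in\R$,
\[
u(t_m+t,\cdot+z_j(t_m))\rightharpoonup\tilde u(t)\ \text{ in }H,\qquad z_j(t_m+t)-z_j(t_m)\to\tilde z(t),\qquad c_j(t_m+t)\to\tilde c(t).
\]
By Rellich's theorem, $\tilde u$ solves \eqref{fZK}, and $U(t_m+t)\to\tilde U(t):=\tilde u(t,\cdot+\tilde z(t))$ in $L^2_{\rm loc}$. We claim that
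\begin{equation}\label{strong}
\int\Phi_A(\sigma\cdot x-\ell)\big(U(t_m+t)-\tilde U(t)\big)^2\dd x\to0\qquad\text{for all }t,\ell\in\R,\ \sigma\in\Sigma .
\end{equation}
Indeed, the directions $\sigma\pm he_l$, $2\le l\le n$, belong to $\Sigma$ for small $h>0$. Given $R$ and $R'$, the half-space $\{\sigma\cdot x>-R\}$ is covered by a bounded set and the half-spaces $\{(\sigma\pm he_l)\cdot x>R'\}$. On the latter we use \eqref{right}. On $\{\sigma\cdot x\le-R\}$ the weight is small. Letting $R,R'\to\infty$ proves \eqref{strong}.

It follows from \eqref{right}--\eqref{strong} that, for all $t$,
\[
\int\Phi_A(\sigma\cdot x-R)\tilde U^2\le CR^{1-2\gamma},\qquad M^*_\sigma-CR^{1-2\gamma}\le\int\Phi_A(\sigma\cdot x+R)\tilde U^2\le M^*_\sigma .
\]
Hence $M[\tilde u(t)]=M^*_\sigma$ for all $t$. Being weakly continuous, $\tilde u$ belongs to $C(\R;L^2)$. Moreover $\int_{|\sigma\cdot x|>R}\tilde U^2\lesssim R^{1-2\gamma}$ for all $\sigma\in\Sigma$. So $\tilde\epsilon=\tilde U-Q_{\tilde c}$ satisfies \eqref{tight}.

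Next we pass to the limit in \eqref{LM}, written for the translates $u^{(m)}(t)=u(t_m+t,\cdot+z_j(t_m))$. By \eqref{strong}, $\int\varphi(u^{(m)})^2\to M_j+\int\varphi\tilde u^2$ at both endpoints, and the constant $M_j$ cancels. Since $\rho^2\lesssim\varphi$ and the waves with $i>j$ move away from the front, $\rho u^{(m)}(t)\to\rho\tilde u(t)$ strongly in $L^2$ and weakly in $H$. Thus the first and third terms in the integrand converge, and $\mathcal T_\varphi(\tilde u)\le\liminf\mathcal T_\varphi(u^{(m)})$. By Fatou's lemma, $\tilde u$ is admissible on $\R$.

\emph{Step 3: rigidity.} The orthogonality conditions and \eqref{orbital} pass to the limit. So $\tilde c$ and $\tilde z$ are the modulation parameters of $\tilde u$, and $\|\tilde\epsilon\|^2+|\tilde c-c_j^0|\lesssim\delta$. For small $\delta$, Theorem \ref{nonlinL} gives $\tilde U(0)=Q_{\tilde c(0)}$. The relation $M[Q_{\tilde c(0)}]=M^*_\sigma$ shows that $c_j^+:=\tilde c(0)$ does not depend on the sequence $t_m$. Consequently, as $t\to\infty$,
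\[
c_j(t)\to c_j^+,\qquad u(t,\cdot+z_j(t))\rightharpoonup Q_{c_j^+}\ \text{ in }H.
\]
By \eqref{T2} and \eqref{left}, $\overline{\mathcal I}_{j-1}\le M_j+M^*_\sigma=M_{j-1}$. This proves $(P_{j-1})$.

Finally, the weak limits in $(P_0)$ give $\mathcal I(t,\beta t)=M_0+\int\Phi_A(\sigma\cdot x-\beta t)\eta_+^2+o(1)$. Since $\overline{\mathcal I}_0\le M_0$, \eqref{L2limit} follows.
\end{proof}

To obtain convergence in the energy norm, we carry the localized energy across each wave.

\begin{lem}\label{crossing}
For all $\sigma\in\Sigma$ and $1\le j\le N$, one has $\overline{\mathcal F}_{j-1}\le\overline{\mathcal F}_j+(E+C_0M)[Q_{c_j^+}]$.
\end{lem}

\begin{proof}
Write $Q^+=Q_{c_j^+}$ and fix $R\geq1$. Let $\varphi^\pm,\rho^\pm$ be the weights with fronts $\sigma\cdot z_j\pm R$. Let $\chi=\Phi_A(\sigma\cdot x+R)-\Phi_A(\sigma\cdot x-R)$, so that $\varphi^--\varphi^+=\chi(\cdot-z_j)$. By \eqref{L2limit} and \eqref{peetre},
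\begin{equation}\label{crossmass}
\lim_{t\to\infty}\big(\mathcal I_j(t+1,-R)-\mathcal I_j(t,R)\big)=\int\chi(Q^+)^2,\qquad \limsup_{t\to\infty}\|\rho^\pm u(t)\|^2\lesssim R^{-2\gamma}.
\end{equation}
For each large $t$, choose $k=k(t)\ge t$ such that $T_k\ge t+1$, $\|u_k-u\|\le1/t$ on $[t,t+1]$, and
\[
\mathcal E_j(t+1,-R)\le E^{\mu_k}_{\varphi^-}[u_k(t+1)]+\frac1t,\qquad E^{\mu_k}_{\varphi^+}[u_k(t)]\le\mathcal E_j(t,R)+\frac1t .
\]
Lemma \ref{locenergy} gives $\int_t^{t+1}\|\rho^-u_k\|_{H^\alpha}^2\le C$. By Lemma \ref{comm2} (i), there is $s\in[t,t+1]$ with $\|\rho^-D^\alpha u_k(s)\|\le C$. Put $f_t=u_k(s,\cdot+z_j(s))$. We apply Lemma \ref{locenergy} with $\varphi^+$ on $[t,s]$, and with $\varphi^-$ on $[s,t+1]$. As $t\to\infty$, this yields
\[
\mathcal E_j(t+1,-R)-\mathcal E_j(t,R)\le E_\chi^{\mu_k}[f_t]+CR^{-2\gamma}+o(1).
\]
By \eqref{L2limit}, $\|\sqrt\chi(f_t-Q^+)\|\to0$ and $f_t\rightharpoonup Q^+$ in $H$. Since $\varphi^--\varphi^+\le C_R(\rho^-)^2$, the norm $\|\sqrt\chi D^\alpha f_t\|$ stays bounded. Hence
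\[
(\chi f_t,D^\alpha f_t)-(\chi Q^+,D^\alpha Q^+)=\big(\chi(f_t-Q^+),D^\alpha f_t\big)+\big(D^\alpha(\chi Q^+),f_t-Q^+\big)\to0 .
\]
The cubic term converges as well, because $\|\sqrt\chi(J_{\mu_k}f_t-Q^+)\|\to0$ and $f_t$ is bounded in $L^4$. Thus $E_\chi^{\mu_k}[f_t]\to E^0_\chi[Q^+]$. Combining this with \eqref{crossmass}, \eqref{T1} and \eqref{T2}, we get
\[
\overline{\mathcal F}_{j-1}\le\overline{\mathcal F}_j+E^0_\chi[Q^+]+C_0\int\chi(Q^+)^2+CR^{1-2\gamma}.
\]
It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
By \eqref{orbital}, $|c_j^+-c_j^0|\lesssim\delta$. Since $\eta(t,\cdot+z_j(t))\rightharpoonup0$ in $H$ and $Z(t)\to\infty$, estimate \eqref{param} gives $\dot z_j\to c_j^+e_1$.

Fix $\sigma\in\Sigma$ and let $\varphi=\Phi_A(\sigma\cdot x-\beta t)$. We sum the inequalities of Lemma \ref{crossing}, and use $\overline{\mathcal F}_N\le0$ and $\mathcal I(t,\beta t)\to\sum_jM[Q_{c_j^+}]$. Together with weak lower semicontinuity, this gives
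\begin{equation}\label{Eupper}
\limsup_{t\to\infty}E^0_\varphi[u(t)]\le\limsup_{t\to\infty}\mathcal E(t,\beta t)\le\sum_jE[Q_{c_j^+}].
\end{equation}
We now expand the left-hand side. For each $h>0$ we have $|D^\alpha\varphi|\le h+C_h\varphi$. So \eqref{L2limit} and the $L^4$ bound imply $\int\eta_+^2|D^\alpha\varphi|+\int\varphi|\eta_+|^3\to0$. Around each $z_j(t)$ we have $\varphi\to1$ and $D^\alpha\varphi\to0$ locally uniformly, and $\eta_+\rightharpoonup0$ in $H$. Therefore
\[
E^0_\varphi[u(t)]=\sum_jE[Q_{c_j^+}]+\frac12\int\varphi\,\Gamma(\eta_+)\dd x+o(1).
\]
We compare with \eqref{Eupper} and use that $\varphi\ge\frac12$ on $\{\sigma\cdot x>\beta t\}$. With \eqref{L2limit}, we obtain
\[
\lim_{t\to\infty}\int_{\sigma\cdot x>\beta t}\big(\eta_+^2+\Gamma(\eta_+)\big)\dd x=0 .
\]
Since $\kappa<\kappa_1$, there are finitely many $\sigma^i\in\Sigma$ such that $\max_i\sigma^i\cdot x\ge x_1+\kappa|x'|$ for all $x$. The corresponding half-spaces cover $\{x_1+\kappa|x'|>\beta t\}$, and (ii) follows.
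\end{proof}

\end{document}
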